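\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.3cm,right=3.3cm,top=2cm,bottom=2cm,includeheadfoot]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W^{1,\mathcal{H}}_{0}(\Omega)}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\close}{\overline{\Omega}}
\newcommand{\ph}{\varphi}

\title[A short proof for singular Finsler double phase problems]{A short existence proof for singular Finsler double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farkas and Winkert showed that a Finsler double phase problem with a singular term and a critical power has a positive weak solution when its parameter is small. We give a short and self-contained proof of their theorem. We truncate the reaction, take a global minimizer of the resulting energy, and use an explicit supersolution depending on one variable to show that the minimizer stays below the truncation level. No compactness argument at the critical exponent is needed. The solution is bounded, and the growth condition on the perturbation turns out to be unnecessary.
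\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded Lipschitz domain in $\R^N$, $N\geq 2$. Given a Minkowski norm $F$ on $\R^N$, exponents $1<p<q$ and a weight $\mu\geq0$, put
\begin{align*}
\Phi(x,\xi)=\frac1p F^p(\xi)+\frac{\mu(x)}{q}F^q(\xi),\qquad
a(x,\xi)=\nabla_\xi\Phi(x,\xi)=\left(F^{p-1}(\xi)+\mu(x)F^{q-1}(\xi)\right)\nabla F(\xi),
\end{align*}
where $a(x,0)=0$. The map $u\mapsto\Div a(x,\nabla u)$ is known as the Finsler double phase operator. For the Euclidean norm, energies with density $\Phi$ go back to Zhikov \cite{Zhikov}. The Finsler version was introduced by Farkas-Winkert \cite{FW}, who studied the problem
\begin{equation}\label{problem}
\begin{aligned}
-\Div a(x,\nabla u)&=u^{p^*-1}+\lambda\left(u^{\gamma-1}+g(u)\right) &&\text{in }\Omega,\\
u&>0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
with $\lambda>0$ and $p^*=Np/(N-p)$, under these hypotheses:
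\begin{enumerate}
\item[(H)]
\begin{enumerate}
\item[(i)] $0<\gamma<1$, $\;2\leq p<q<N$, $\;q/p<1+1/N$ and $0\leq\mu\in C^{0,1}(\close)$;
\item[(ii)] $g\in C(\R)$, and $g(s)\leq c_1s^{\nu-1}+c_2s^{\theta-1}$ for $s\geq0$, where $c_1,c_2\geq0$ and $1<\theta<p\leq\nu<p^*$;
\item[(iii)] $F$ is a positively homogeneous Minkowski norm, not necessarily even.
\end{enumerate}
\end{enumerate}

As in \cite{FW}, a weak solution of \eqref{problem} is an element $u$ of the Musielak-Orlicz Sobolev space $\W$ such that $u>0$ a.\,e.\ and, for every $\ph\in\W$, we have $u^{\gamma-1}\ph\in L^1(\Omega)$ and
\begin{align*}
\into a(x,\nabla u)\cdot\nabla\ph\diff x=\into\left(u^{p^*-1}+\lambda u^{\gamma-1}+\lambda g(u)\right)\ph\diff x.
\end{align*}
In particular, weak solutions are nontrivial. Our aim is a simple proof of the following result, which is \cite[Theorem 1.1]{FW} with boundedness added to the conclusion.

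\begin{theorem}\label{main_theorem}
Under \textnormal{(H)} there is $\lambda_*>0$ such that \eqref{problem} has a weak solution $u\in\W\cap L^\infty(\Omega)$ whenever $0<\lambda<\lambda_*$.
\end{theorem}

\begin{remark}
Of hypothesis \textnormal{(H)(ii)} we use only the continuity of $g$. In particular, $g$ needs no lower bound and need not vanish at $0$. The proof also works unchanged for $1<p<2$, and with $u^{p^*-1}$ replaced by $u^{r-1}$ for any $r>p$. It does use the Lipschitz continuity of $\mu$ assumed in \textnormal{(H)(i)}.
\end{remark}

The proof in \cite{FW}, which builds on Faraci-Farkas \cite{FF}, has three parts. A Finsler version of Lindqvist's inequality and the Brezis-Lieb lemma give weak lower semicontinuity of the critical energy on the sets $\{\|F(\nabla u)\|_p\leq\sigma\}$ for small $\sigma$. Estimates for the difference quotients of a supremum over these sets then show that a minimizer is an interior point. Finally, the equation is recovered from a variational inequality by the method of Lair-Shaker \cite{LS} and Sun-Wu-Long \cite{SWL}. Farkas-Fiscella-Winkert \cite{FFW} later treated a nonlinear boundary condition and merely bounded weights. They replace Lindqvist's inequality by a splitting of the sequence, but keep the Brezis-Lieb lemma and the local minimization. The proof below needs none of the three parts. It uses the direct method for a coercive functional, the theorems of Fatou and Lebesgue, and the monotonicity of $a(x,\cdot)$.

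Several of its ingredients are known. That a small supersolution makes the growth of the reaction at infinity irrelevant is classical for semilinear equations, see Ambrosetti-Brezis-Cerami \cite{ABC} and, for singular problems, Coclite-Palmieri \cite{CP} and Boccardo \cite{Boccardo}. For nonsingular supercritical double phase problems, Ha-Ho-Quan-Sim \cite{HHQS} combine truncation with a priori $L^\infty$-estimates. Exponential barriers in one variable are standard in the linear theory, see Gilbarg-Trudinger \cite[proof of Theorem 3.7]{GT}. Our use of Fatou's lemma for the singular term is the usual one \cite{SWL,FW}. The dominated convergence argument that follows it appears, for a subcritical problem with variable exponents, in Esmailnejad-Khademloo-Rasouli \cite[Lemma 6.1]{EKR}.

Our contribution is the observation that \eqref{problem} has an explicit supersolution, and that with it these tools suffice. If $\nabla w$ always points in the same direction, then $\nabla F(\nabla w)$ is constant, so the anisotropy drops out of the computation. If moreover $\nabla w$ is small, then the $q$-phase is of lower order. We need no subsolution, no regularity theory and no iteration of De Giorgi or Moser type.

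Section \ref{section_2} collects standard facts on $F$ and on $\W$. In Section \ref{section_3} we write down the supersolution, solve the singular problem with a bounded perturbation, and deduce Theorem \ref{main_theorem} by comparison.

\section{Preliminaries}\label{section_2}

Hypothesis (H)(iii) means that $F\colon\R^N\to[0,\infty)$ satisfies $F(t\xi)=tF(\xi)$ for $t>0$, and that away from the origin $F$ is smooth and $F^2/2$ has positive definite Hessian. Such a function is convex, and positive away from the origin, see Bao-Chern-Shen \cite[\S1.2]{BCS}. By homogeneity, $F(\xi)$ is comparable to $|\xi|$, and
\begin{align}\label{homogeneity}
\nabla F(t\xi)=\nabla F(\xi),\qquad \nabla F(\xi)\cdot\xi=F(\xi)\qquad\text{for }\xi\neq0,\ t>0.
\end{align}
The function $\Phi(x,\cdot)$ is convex and of class $C^1$, so its gradient is monotone:
\begin{align}\label{monotone}
\left(a(x,\xi)-a(x,\eta)\right)\cdot(\xi-\eta)\geq0\qquad\text{for }\xi,\eta\in\R^N.
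\end{align}

We write $s_+=\max\{s,0\}$, and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. With $\mathcal H(x,t)=t^p+\mu(x)t^q$, the Luxemburg norm is
\begin{align*}
\|v\|_{\mathcal H}=\inf\left\{\tau>0:\into\mathcal H\left(x,|v|/\tau\right)\diff x\leq1\right\},
\end{align*}
and $\W$ is the completion of $C_0^\infty(\Omega)$ with respect to $\|u\|_{\mathcal H}+\|F(\nabla u)\|_{\mathcal H}$. The number $\|v\|_{\mathcal H}$ lies between the maximum and the sum of $\|v\|_p$ and $\|\mu^{1/q}v\|_q$. Since $\mu$ is bounded and (H)(i) implies $q<p^*$, Sobolev's inequality shows that
\begin{align*}
\|u\|=\|\nabla u\|_p+\|\mu^{1/q}\nabla u\|_q
\end{align*}
is an equivalent norm on $\W$. The next proposition is standard, and we include its proof to keep the paper self-contained.

\begin{proposition}\label{basic}
Assume \textnormal{(H)(i)} and \textnormal{(H)(iii)}, and let $E(u)=\into\Phi(x,\nabla u)\diff x$.
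\begin{enumerate}
\item[\textnormal{(i)}] $\W$ is reflexive, $W^{1,q}_0(\Omega)\hookrightarrow\W\hookrightarrow W^{1,p}_0(\Omega)$, and $\W$ embeds compactly into $L^1(\Omega)$.
\item[\textnormal{(ii)}] If $u\in\W$ and $0\leq w\in C^1(\close)$, then $(u-w)_+\in\W$. In particular, $u_+,|u|\in\W$.
\item[\textnormal{(iii)}] $E$ is weakly lower semicontinuous on $\W$, $E(u)\geq c\|u\|^p-C$ with constants $c,C>0$, and
\begin{align*}
\frac{\diff}{\diff t}E(u+t\ph)\Big|_{t=0}=\into a(x,\nabla u)\cdot\nabla\ph\diff x\qquad\text{for }u,\ph\in\W.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The map $u\mapsto(\nabla u,\mu^{1/q}\nabla u)$ identifies $\W$ with a closed subspace of $L^p(\Omega;\R^N)\times L^q(\Omega;\R^N)$. The rest follows from $\|\nabla u\|_p\leq\|u\|\leq C\|\nabla u\|_q$ and Rellich's theorem.

(ii) Let $u_n\in C_0^\infty(\Omega)$ converge to $u$. The functions $(u_n-w)_+$ belong to $W^{1,q}(\Omega)$ and have compact support, so they lie in $\W$. They are bounded there, because $|\nabla(u_n-w)_+|\leq|\nabla u_n|+|\nabla w|$, and they converge to $(u-w)_+$ in $L^1(\Omega)$. Reflexivity gives the claim.

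(iii) $E(u)$ is comparable to $\|\nabla u\|_p^p+\|\mu^{1/q}\nabla u\|_q^q$. This gives the lower bound. It also shows that the convex functional $E$ is locally bounded, hence continuous and weakly lower semicontinuous. By convexity, the quotients $\left(\Phi(x,\nabla u+t\nabla\ph)-\Phi(x,\nabla u)\right)/t$ with $0<|t|\leq1$ lie between their values at $t=\pm1$, which are integrable. So we may differentiate under the integral sign.
\end{proof}

\section{Proof of the main result}\label{section_3}

We assume (H) in this section. The first step is the supersolution.

\begin{lemma}\label{barrier}
For every sufficiently small $\delta>0$ there is $w\in C^\infty(\close)$ with $\delta\leq w\leq2\delta$ such that the vector field $x\mapsto a(x,\nabla w(x))$ is Lipschitz and
\begin{align}\label{super}
-\Div a(x,\nabla w)\geq2(2\delta)^{p^*-1}\qquad\text{a.\,e.\ in }\Omega.
\end{align}
\end{lemma}

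\begin{proof}
Fix $\xi\in\R^N$ with $F(\xi)=1$ and let $b=\nabla F(\xi)$. Put
\begin{align*}
w=\delta(2-\rho),\qquad\rho(x)=k\,e^{-\xi\cdot x},
\end{align*}
where $k>0$ is chosen so that $\max_{\close}\rho=1$. Then $\delta\leq w\leq2\delta$ and $\nabla w=\delta\rho\,\xi$. By \eqref{homogeneity},
\begin{align*}
a(x,\nabla w)=\left((\delta\rho)^{p-1}+\mu\,(\delta\rho)^{q-1}\right)b\qquad\text{and}\qquad b\cdot\nabla\rho=-\rho.
\end{align*}
Hence $a(x,\nabla w)$ is Lipschitz and, with $\rho_0=\min_{\close}\rho>0$,
\begin{align*}
-\Div a(x,\nabla w)&=(p-1)(\delta\rho)^{p-1}+\left((q-1)\mu-b\cdot\nabla\mu\right)(\delta\rho)^{q-1}\\
&\geq(p-1)\rho_0^{p-1}\delta^{p-1}-|b|\,\|\nabla\mu\|_\infty\,\delta^{q-1}.
\end{align*}
Since $q>p$ and $p^*>p$, this gives \eqref{super} for small $\delta$.
\end{proof}

Next we solve the singular problem when the rest of the reaction is bounded. The parameter need not be small here. The last paragraph of the proof is the argument of \cite[Lemma 6.1]{EKR}, with positive parts in place of absolute values.

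\begin{proposition}\label{bounded}
Let $\lambda>0$ and let $h\colon[0,\infty)\to\R$ be bounded and continuous. Then there is $u\in\W$ with $u>0$ a.\,e.\ such that, for every $\ph\in\W$, we have $u^{\gamma-1}\ph\in L^1(\Omega)$ and
\begin{align}\label{truncated}
\into a(x,\nabla u)\cdot\nabla\ph\diff x=\into\left(h(u)+\lambda u^{\gamma-1}\right)\ph\diff x.
\end{align}
\end{proposition}

\begin{proof}
Let $P(s)=\int_0^{s_+}h(t)\diff t$ and
\begin{align*}
J(u)=E(u)-\into P(u)\diff x-\frac\lambda\gamma\into(u_+)^\gamma\diff x,\qquad u\in\W.
\end{align*}
As $P$ is Lipschitz and $s\mapsto(s_+)^\gamma$ is $\gamma$-H\"older on $\R$, the two integrals are continuous on $L^1(\Omega)$ and bounded in modulus by $C(1+\|u\|_1)$. By Proposition \ref{basic}, $J$ is coercive and sequentially weakly lower semicontinuous, so it has a global minimizer $u$. From $\Phi\geq0=\Phi(x,0)$ we get $J(u_+)\leq J(u)$, and therefore we may assume $u\geq0$.

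Let $0\leq\ph\in\W$ and $t>0$. The inequality $J(u)\leq J(u+t\ph)$ implies
\begin{align*}
\frac\lambda\gamma\into\frac{(u+t\ph)^\gamma-u^\gamma}{t}\diff x\leq\frac{E(u+t\ph)-E(u)}{t}+\|h\|_\infty\|\ph\|_1.
\end{align*}
As $t\to0^+$, the right-hand side has a finite limit. The integrand on the left is nonnegative. It tends to $\gamma u^{\gamma-1}\ph$ on $\{u>0\}$ and to $+\infty$ on $\{u=0<\ph\}$. By Fatou's lemma, $\{u=0<\ph\}$ is a null set and $u^{\gamma-1}\ph$ is integrable on $\{u>0\}$. Since $\ph$ can be taken positive on any given compact subset of $\Omega$, we have $u>0$ a.\,e. Passing to absolute values, we obtain $u^{\gamma-1}|\ph|\in L^1(\Omega)$ for every $\ph\in\W$.

Now let $\ph\in\W$ be arbitrary. For every $s\in\R$ the number $(s_+)^\gamma$ lies between $s$ and $1$, so that $|(s_+)^\gamma-1|\leq|s-1|$. The choice $s=1+t\ph/u$ gives
\begin{align*}
\left|\frac{\left((u+t\ph)_+\right)^\gamma-u^\gamma}{t}\right|\leq u^{\gamma-1}|\ph|\in L^1(\Omega)\qquad\text{for all }t\neq0.
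\end{align*}
The corresponding quotients for $P$ are bounded by $\|h\|_\infty|\ph|$. Since $u>0$ a.\,e., dominated convergence and Proposition \ref{basic}(iii) allow us to differentiate $J(u+t\ph)$ at $t=0$ under the integral signs. The derivative vanishes because $u$ is a minimizer, and this is \eqref{truncated}.
\end{proof}

It remains to compare $u$ with $w$.

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Fix $\delta$ and $w$ as in Lemma \ref{barrier}, and set
\begin{align*}
M=(2\delta)^{p^*-1},\qquad K=\delta^{\gamma-1}+\max_{[0,2\delta]}|g|,\qquad\lambda_*=\frac MK.
\end{align*}
Given $\lambda\in(0,\lambda_*)$, define $h(s)=s^{p^*-1}+\lambda g(s)$ for $0\leq s\leq2\delta$ and $h(s)=h(2\delta)$ for $s>2\delta$. Let $u$ be given by Proposition \ref{bounded}, and let $v=(u-w)_+$, which belongs to $\W$ by Proposition \ref{basic}(ii).

Where $v>0$ we have $u>\delta$, and hence $h(u)+\lambda u^{\gamma-1}\leq M+\lambda K$. We test \eqref{truncated} with $v$. We also multiply \eqref{super} by $v$ and integrate by parts, which is allowed because $a(x,\nabla w)$ is Lipschitz and $v\in W^{1,p}_0(\Omega)$. This yields
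\begin{align*}
\into a(x,\nabla u)\cdot\nabla v\diff x\leq(M+\lambda K)\into v\diff x,\qquad
\into a(x,\nabla w)\cdot\nabla v\diff x\geq2M\into v\diff x.
\end{align*}
Almost everywhere, $\nabla v=\nabla u-\nabla w$ on $\{u>w\}$ and $\nabla v=0$ elsewhere. Subtracting and using \eqref{monotone}, we find
\begin{align*}
0\leq\into\left(a(x,\nabla u)-a(x,\nabla w)\right)\cdot\nabla v\diff x\leq(\lambda K-M)\into v\diff x.
\end{align*}
Since $\lambda K<M$, it follows that $v=0$. Thus $0<u\leq w\leq2\delta$ a.\,e., so $h(u)=u^{p^*-1}+\lambda g(u)$, and \eqref{truncated} says that $u$ is a bounded weak solution of \eqref{problem}.
\end{proof}

\end{document}
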